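# Sharp length bounds for curves in proximally smooth subsets of uniformly smooth Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an $R$-proximally smooth set in a uniformly smooth Banach space with modulus of smoothness $\rho$, and put $\omega(t)=\rho(t)/t$. We prove that any two points of $A$ at distance $d<2R$ are joined in $A$ by a regular $C^1$ curve of length at most $d(1+C\rho(\omega(d/R)))$. Neither uniform convexity nor a power type is assumed, and the rate is optimal for every modulus $\rho$. In $L_p$, $p\ge2$, we extend the Hilbert space bound $2R\arcsin(d/2R)$, with $R$ replaced by the best possible radius $R(p-1)^{-3/2}$. We also show that Fréchet smoothness does not suffice and that shortest curves need not exist.

## 1. Introduction

Let $X$ be a real Banach space of dimension at least two. Put
$$\rho(t)=\rho_X(t)=\sup\Big\{\tfrac12(\|e+w\|+\|e-w\|)-1:\ \|e\|=1,\ \|w\|=t\Big\},\qquad \omega(t)=\frac{\rho(t)}t .$$
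The space is *uniformly smooth* if $\omega(t)\to0$ as $t\to0$. A closed set $A\subset X$ is *$R$-proximally smooth* [CSW] if $\delta(u)=\operatorname{dist}(u,A)$ is $C^1$ on $\{0<\delta<R\}$. We write $\ell_A(x,y)$ for the infimum of the lengths of curves in $A$ from $x$ to $y$. A $C^1$ curve is *regular* if its derivative never vanishes.

### Known results

Let $x,y\in A$ and $d=\|x-y\|$.

In Hilbert space, if $d<2R$, there is a unique shortest curve from $x$ to $y$ in $A$, and its length is at most $2R\arcsin(d/2R)$. This is due to G. E. Ivanov; see [ILI], and also [BLW] for the length bound in $\mathbb R^n$. Lewis, Nicolae and Tian [LNT] showed that nearby points of a prox-regular subset of $\mathbb R^n$ are joined by smooth paths of almost constant velocity.

Beyond Hilbert space, the best result I know is that of G. M. Ivanov and Lopushanski [IL]. They assume that $X$ is uniformly convex, that $\rho(t)\le Ct^s$ for some $s\in(1,2]$, and that $d/R$ is small. They construct a rectifiable curve of length at most
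$$d\big(1+L(d/R)^{s(s-1)}\big).$$
It lies in the convex hull of $x$, $y$ and a ball of radius $O(d(d/R)^{s-1})$ about their midpoint. If the modulus of convexity also has power type, they obtain a rectifiable curve for every $d<2R$, without a length bound.

Their construction adds an error at every dyadic scale. Without a power type, the resulting series $\sum_k\rho(\omega(2^{-k}))$ can diverge, for example when $\omega(t)\asymp1/\log(1/t)$. We use a different construction, in which only the largest scale contributes.

### New results

**Theorem 1.** Let $X$ be uniformly smooth, let $A\subset X$ be $R$-proximally smooth, and let $x,y\in A$ with $0<d=\|x-y\|<2R$.

**(a)** There is a regular $C^1$ curve in $A$ from $x$ to $y$ of length at most
$$d\big(1+C\rho(\omega(d/R))\big),$$
where $C$ depends only on $\rho$.

**(b)** If $\omega(d/R)<1/50$, there is a $C^1$ curve $\gamma:[0,1]\to A$ from $x$ to $y$ with
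$$\|\gamma'(t)-(y-x)\|\le50\,d\,\omega(d/R)\qquad(0\le t\le1).$$
Its length is at most $d\big(1+2\rho(50\,\omega(d/R))\big)$. It lies in the convex hull of $x$, $y$ and the closed ball of radius $25\,d\,\omega(d/R)$ about $(x+y)/2$.

If $\rho(t)=O(t^s)$, then $\rho(\omega(t))=O(t^{s(s-1)})$, so both estimates of [IL] are recovered. Theorem 1 removes the uniform convexity and power type assumptions, extends the length bound to all $d<2R$, and gives $C^1$ curves. Two parallel hyperplanes show that the range $d<2R$ cannot be enlarged.

Next consider spaces in which, for some $K\ge1$,
$$\|u+w\|^2+\|u-w\|^2\le2\|u\|^2+2K\|w\|^2\qquad(u,w\in X).\tag{1}$$
For $2\le p<\infty$, the space $L_p$ satisfies (1) with $K=p-1$ [BCL].

**Theorem 2.** Suppose that $X$ satisfies (1), and put $R_K=RK^{-3/2}$. If $A$ is $R$-proximally smooth and $x,y\in A$ satisfy $d=\|x-y\|<2R_K$, then
$$\ell_A(x,y)\le2R_K\arcsin\frac d{2R_K}.$$
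In every $L_p$ space of dimension at least two, $2\le p<\infty$, the radius $R(p-1)^{-3/2}$ cannot be replaced by a larger one, even for arbitrarily small $d$.

**Theorem 3.**

**(a)** For every uniformly smooth $X$, with moduli $\rho$ and $\omega$, there are $c>0$ and a strictly convex normed plane $Y$ with $\rho_Y\asymp\rho$ such that the following holds. The unit circle $S$ of $Y$ is $1$-proximally smooth, and for every small $d$ it contains points $x,y$ at distance $d$ with
$$\ell_S(x,y)\ge d\big(1+c\rho(\omega(d))\big).$$

**(b)** There is a reflexive, strictly convex space with Fréchet differentiable norm that contains a compact $1$-proximally smooth set $A$ with arbitrarily close pairs $x,y\in A$ satisfying $\ell_A(x,y)=\infty$.

**(c)** There is a uniformly convex space satisfying (1) with $K=3$ that contains a proximally smooth set with arbitrarily close pairs of points joined by no shortest curve.

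Part (a) shows that the rate in Theorem 1 is optimal in terms of $\rho$. In particular, the exponent $s(s-1)$ cannot be raised. Part (c) explains why Theorem 2 is stated for the infimum $\ell_A$.

## 2. Preliminaries

We use the following standard facts [LT, §1.e]. The function $\rho$ is convex, $\omega$ is nondecreasing, and $\sqrt{1+t^2}-1\le\rho(t)\le t$. Figiel's inequality gives an absolute constant $C_0\ge1$ with
$$\rho(\lambda t)\le C_0\lambda^2\rho(t)\qquad(\lambda\ge1).\tag{2}$$
If $X$ is uniformly smooth, then $X^*$ is uniformly convex, with modulus bounded below in terms of $\rho$.

Until Section 7, $X$ is uniformly smooth. By scaling we take $R=1$. For a unit vector $e$, let $e^*$ be its norming functional. Since $\|e-w\|\ge1-e^*(w)$,
$$\|e+w\|\le1+e^*(w)+2\rho(\|w\|).\tag{3}$$

Condition (1) implies $\rho(t)\le Kt^2/2$. It also makes $t\mapsto\|re+tw\|^2-Kt^2\|w\|^2$ midpoint concave, hence concave. Comparing this function with its tangent at $0$ gives
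$$\|re+w\|^2\le r^2+2r\,e^*(w)+K\|w\|^2\qquad(r>0).\tag{4}$$

The next lemma replaces the metric projection. In Hilbert space it is contained in [CSW]. The argument is familiar from the work of Vlasov and Fitzpatrick on Chebyshev sets.

**Lemma 1.** If $0<\delta(u)<1$ and $\varepsilon>0$, there is $c\in X$ with $\delta(c)\ge1$ and $\|c-u\|\le1-\delta(u)+\varepsilon$.

*Proof.* First, $\|\delta'(z)\|=1$ whenever $0<\delta(z)<1$. Indeed, for small $t>0$ choose $a\in A$ with $\|z-a\|\le\delta(z)+t^2$. Moving from $z$ a distance $t$ towards $a$ decreases the $1$-Lipschitz function $\delta$ by at least $t-t^2$.

Let $g=\min(\delta,1)$ and $0<\lambda<1$. Ekeland's variational principle gives $c$ such that
$$g(c)\ge g(u)+\lambda\|c-u\|,\qquad g(z)\le g(c)+\lambda\|z-c\|\quad(z\in X).$$
If $\delta(c)<1$, then $0<\delta(c)<1$ and $\|\delta'(c)\|\le\lambda$, a contradiction. So $\delta(c)\ge1$ and $\|c-u\|\le(1-\delta(u))/\lambda$. Take $\lambda$ close to $1$. ∎

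The following is a variant of [IL, Lemma 3.1] that does not need uniform convexity.

**Lemma 2.** Let $a,b\in A$, $r=\|a-b\|<2$ and $t\in[0,1]$. Then
$$\delta(a+t(b-a))\le2t\rho(r).$$
Under (1), also $\delta(a+t(b-a))\le Ktr^2/2$.

*Proof.* Put $v=b-a$ and $u=a+tv$. We have $\delta(u)\le r/2<1$, and we may assume $\delta(u)>0$. Take $c$ from Lemma 1 with $\varepsilon<\delta(u)$.

The convex function $f(s)=\|c-a-sv\|$ satisfies $f(0),f(1)\ge1>f(t)$. Hence $f(s_0)=1$ for some $s_0\in[0,t)$, and $f\ge1$ on $[1,\infty)$. The unit vector $e=c-a-s_0v$ therefore satisfies $\|e-v\|=f(1+s_0)\ge1$.

By (3), $e^*(v)\le2\rho(r)$. Under (1), inequality (4) gives $e^*(v)\le Kr^2/2$. Finally,
$$1-\delta(u)+\varepsilon\ge f(t)\ge1-(t-s_0)e^*(v).$$
Insert either bound for $e^*(v)$ and let $\varepsilon\to0$. ∎

## 3. Chains of almost constant velocity

A *chain* with $n$ steps is a sequence $z_0,\dots,z_n$ in $A$. Its *slopes* are the vectors $s_i=n(z_{i+1}-z_i)$. The bound in the next lemma does not depend on the number of steps.

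**Lemma 3.** Let $a,b\in A$ and $d=\|a-b\|>0$, with $\omega(d)<1/50$. For every positive multiple $N$ of $3$, there is a chain from $a$ to $b$ with $N$ steps whose slopes are all within $45\rho(d)$ of $b-a$.

*Proof.* We build one chain forwards from $a$ and one backwards from $b$. During the middle third, the first catches up with the second.

Put
$$v=b-a,\quad \theta=2.1\,\omega(d)<\tfrac16,\quad \eta=\theta d,\quad h=\tfrac1N,\quad \tau_i=ih,\quad u_i=a+\tau_iv.$$
By Lemma 2, for $z,z'\in A$ with $\|z-z'\|\le d$ and $t\in[0,1]$, we can choose $M_t(z,z')\in A$ with
$$\|M_t(z,z')-z-t(z'-z)\|\le\theta t\|z'-z\|.\tag{5}$$

*A forward step.* Let $i<N$, and let $z=u_i+w\in A$ satisfy
$$\|b-z\|\le d,\qquad\|w\|\le\tfrac52\eta(1-\tau_i).\tag{6}$$
Put $t=h/(1-\tau_i)$ and $z^+=M_t(z,b)$. Since $b-z=(1-\tau_i)v-w$, we have
$$z^+=z+hv-tw+E,\qquad\|E\|\le\eta h+\theta t\|w\|.$$
Consequently,
$$\|z^+-u_{i+1}\|\le\|w\|+\eta h,\qquad\|z^+-z-hv\|\le\big(1+\tfrac52\cdot\tfrac76\big)\eta h\le4\eta h.\tag{7}$$

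*The two chains.* Set $a_0=a$ and $a_{i+1}=a_i^+$ for $i<2N/3$. By induction, $\|a_i-u_i\|\le\eta\tau_i$. Indeed, this bound implies (6), because $\tau_i\le2(1-\tau_i)$ and $(1-\tau_i)d+\eta\tau_i\le d$. Then (7) gives the bound for $i+1$.

Exchanging the roles of $a$ and $b$ gives points $b_i\in A$, $N/3\le i\le N$, with $b_N=b$ and $\|b_i-u_i\|\le\eta(1-\tau_i)$. All increments $a_{i+1}-a_i$ and $b_{i+1}-b_i$ are within $4\eta h$ of $hv$.

*Joining them.* Put $z_i=a_i$ for $i\le N/3$. For $N/3\le i\le2N/3$ we construct $z_i\in A$ with
$$\|z_i-b_i\|\le\eta(2-3\tau_i).\tag{8}$$
This holds for $i=N/3$. Suppose it holds for some $i<2N/3$. Since $\tau_i\ge1/3$,
$$\|z_i-u_i\|\le\eta(3-4\tau_i)\le\tfrac52\eta(1-\tau_i),\qquad\|b-z_i\|\le\tfrac23\big(1+\tfrac52\theta\big)d\le d.$$
So (6) holds for $z_i$, and by (7),
$$g:=\|z_i^+-b_{i+1}\|\le\eta(2-3\tau_i)+8\eta h\le\tfrac{11}3\eta\le d.$$

If $g\le14\eta h$, put $z_{i+1}=b_{i+1}$. Otherwise put $z_{i+1}=M_{14\eta h/g}(z_i^+,b_{i+1})$. In the second case (5) gives
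$$\|z_{i+1}-b_{i+1}\|\le g-14(1-\theta)\eta h\le g-11\eta h\le\eta(2-3\tau_{i+1}).$$
In both cases (8) holds for $i+1$, and $\|z_{i+1}-z_i^+\|\le14(1+\theta)\eta h\le17\eta h$. Thus $\|z_{i+1}-z_i-hv\|\le21\eta h$.

By (8), $z_{2N/3}=b_{2N/3}$. Put $z_i=b_i$ for the remaining indices. All slopes are within $21\eta\le45\rho(d)$ of $v$. ∎

## 4. From chains to $C^1$ curves

In infinite dimensions the chains of Lemma 3 need not have a convergent subsequence. We pass to a limit by successive refinement instead.

Let $z$ be a chain with $n\ge2$ steps. Define a $C^1$ map $S_z:[0,1]\to X$ with $S_z(0)=z_0$ as follows. Its derivative equals $s_i$ at the node $(i+\frac12)/n$, is affine between consecutive nodes, and is constant on the two end intervals.

Integration shows that $S_z((i+\frac12)/n)=(z_i+z_{i+1})/2$ and $S_z(1)=z_n$. Between consecutive nodes, $S_z$ is the quadratic Bézier arc with control points $(z_{i-1}+z_i)/2$, $z_i$, $(z_i+z_{i+1})/2$. Thus every value of $S_z$ lies in some triangle $\operatorname{conv}\{z_{i-1},z_i,z_{i+1}\}$.

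Suppose that $\|S_z'\|_\infty=\max_i\|s_i\|\le L$. Then $S_z'$ is $2Ln$-Lipschitz. Moreover, for $n$ large in terms of $L$,
$$\delta(S_z(t))\le3\rho(3L/n)\qquad(0\le t\le1).\tag{9}$$
To see this, write $S_z(t)$ as a point of a segment $[q,z_{i+1}]$ with $q\in[z_{i-1},z_i]$. Lemma 2 gives $q'\in A$ with $\|q-q'\|\le3\rho(L/n)\le L/n$. Then $\|q'-z_{i+1}\|\le3L/n$. A second use of Lemma 2 gives
$$\delta(S_z(t))\le3\rho(L/n)+2\rho(3L/n)\le3\rho(3L/n).$$

**Lemma 4.** For all $L,\varepsilon>0$ there is $n_1$ with the following property. If a chain $z$ has at least $n_1$ steps and $\|S_z'\|_\infty\le L$, then there is a $C^1$ curve $\gamma:[0,1]\to A$ with the same endpoints and $\|\gamma'-S_z'\|_\infty\le\varepsilon$.

*Proof.* We first prove a refinement statement.

*Claim.* There is $n_0(L,\varepsilon)$ such that, if $z$ has $n\ge n_0(L,\varepsilon)$ steps and $\|S_z'\|_\infty\le L$, then there are chains $\tilde z$ with the same endpoints, arbitrarily many steps, and $\|S_{\tilde z}'-S_z'\|_\infty\le\varepsilon$.

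Fix an integer $k\ge8L/\varepsilon$ and put $m=kn$. By (9), choose $y_0,\dots,y_m\in A$ with $y_0=z_0$, $y_m=z_n$ and
$$\|y_j-S_z(j/m)\|\le4\rho(3L/n).$$
The vector $\sigma_j=m(y_{j+1}-y_j)$ differs from the mean of $S_z'$ over $I_j=[j/m,(j+1)/m]$ by at most
$$8m\rho(3L/n)=24kL\,\omega(3L/n).$$
For large $n$ we therefore have $\|\sigma_j\|\le2L$, and also $\omega(2L/m)<1/50$.

Let $N$ be any positive multiple of $3$. Join each $y_j$ to $y_{j+1}$ by the $N$-step chain of Lemma 3, or by a constant chain if the points coincide. Let $\tilde z$ be the concatenation. Its slopes over $I_j$ differ from $\sigma_j$ by at most $45m\rho(2L/m)\le90L\,\omega(2L/n)$.

For each $t$, the vector $S_{\tilde z}'(t)$ is a convex combination of slopes over intervals $I_j\subset[t-2/m,t+2/m]$. On these intervals $S_z'$ differs from $S_z'(t)$ by at most $4L/k\le\varepsilon/2$. Hence
$$\|S_{\tilde z}'-S_z'\|_\infty\le\varepsilon/2+24kL\,\omega(3L/n)+90L\,\omega(2L/n).$$
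This is at most $\varepsilon$ for large $n$, independently of $N$. The claim follows.

Now put $n_1=n_0(L+\varepsilon,\varepsilon/2)$ and $z^0=z$. By the claim, we can inductively choose chains $z^j$, $j\ge1$, with the same endpoints, with at least $\max\{j,n_0(L+\varepsilon,2^{-j-1}\varepsilon)\}$ steps, and with
$$\|S_{z^j}'-S_{z^{j-1}}'\|_\infty\le2^{-j}\varepsilon.$$
Their slopes remain bounded by $L+\varepsilon$. The maps $S_{z^j}$ converge in $C^1([0,1];X)$ to a curve $\gamma$ with $\|\gamma'-S_z'\|_\infty\le\varepsilon$. Since $A$ is closed, (9) shows that $\gamma$ lies in $A$. ∎

**Proof of Theorem 1(b).** Take the chain $z$ of Lemma 3 from $x$ to $y$, with $N$ large. Then $\|S_z'-(y-x)\|_\infty\le45\rho(d)$. Lemma 4 with $\varepsilon=5\rho(d)$ gives a curve $\gamma$ in $A$ with
$$\|\gamma'-(y-x)\|_\infty\le50\rho(d)=50\,d\,\omega(d).$$

Write $\gamma'(t)=d(e+w(t))$, where $e=(y-x)/d$. Then $\|w(t)\|\le50\,\omega(d)$ and $\int_0^1w=0$. Integrating (3) gives the length bound.

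For $t\le1/2$ we have $\gamma(t)=(1-2t)x+2tq$ for some $q$ with $\|q-(x+y)/2\|\le25\,d\,\omega(d)$. The case $t\ge1/2$ is symmetric. This proves the inclusion. ∎

In particular, for $a,b\in A$,
$$\ell_A(a,b)\le(1+50\,\omega(r))\,r\le2r\qquad\text{if }r=\|a-b\|\text{ and }\omega(r)<1/50.\tag{10}$$

**Lemma 5.** If $x\ne y$ and $D=\ell_A(x,y)<\infty$, then $D$ is the infimum of the lengths of regular $C^1$ curves in $A$ from $x$ to $y$.

*Proof.* Fix an integer $k\ge4$. For small $h>0$, take a chain $z_0,\dots,z_n$ from $x$ to $y$ with steps of length at most $h$ and with $n$ minimal. Points at intrinsic distance less than $jh$ can be joined by $j$ such steps. Minimality therefore gives
$$\ell_A(z_i,z_j)\ge(j-i-1)h\qquad(i<j).$$
In particular, $\|x-y\|\le nh\le D+h$.

Since $n$ is large, we can group the steps into $m$ consecutive blocks of $k$ or $k+1$ steps. Let $\tilde z$ be the chain of block endpoints. Its slopes satisfy
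$$\|s_i\|\le m(k+1)h\le(1+1/k)(D+h).$$
The endpoints of two consecutive blocks have intrinsic distance at least $(2k-1)h$ and norm distance at most $(2k+2)h$. By (10), for small $h$,
$$\|s_{i-1}+s_i\|\ge m(2k-2)h.$$
The norming functional of $s_{i-1}+s_i$ is thus at least $m(k-3)h$ on both $s_{i-1}$ and $s_i$. Since $m(k+1)h\ge\|x-y\|$, we obtain
$$\|x-y\|/5\le\|S_{\tilde z}'(t)\|\le(1+1/k)(D+h)\qquad(0\le t\le1).$$

As $h\to0$ we have $m\to\infty$. So Lemma 4 applies with any fixed $\varepsilon<\|x-y\|/5$. It gives a regular curve of length at most $(1+1/k)(D+h)+\varepsilon$, which can be made arbitrarily close to $D$. ∎

## 5. All distances below $2R$

The next lemma is a form of the $P$-convexity of uniformly smooth spaces, due to Kottman [K].

**Lemma 6.** There is $\kappa\in(0,1]$, depending only on $\rho$, such that for any $v_1,v_2,v_3\in X$ some pair $i\ne j$ satisfies
$$\|v_i-v_j\|\le\|v_i\|+\|v_j\|-\kappa\min(\|v_i\|,\|v_j\|).\tag{11}$$

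*Proof.* By uniform convexity of $X^*$, choose $\kappa$ so that unit functionals with $\|f-g\|>2-2\kappa$ satisfy $\|f+g\|<1/2$.

Suppose that unit vectors $e_1,e_2,e_3$ have all pairwise distances greater than $2-\kappa$. Let $f_i$ norm $e_i-e_{i+1}$, with indices modulo $3$. Evaluation at $e_{i+1}$ gives $\|f_{i+1}-f_i\|>2-2\kappa$, so $\|f_i+f_{i+1}\|<1/2$. This contradicts
$$2f_1=(f_1+f_2)-(f_2+f_3)+(f_3+f_1).$$
So (11) holds for unit vectors.

It is trivial if some $v_i=0$. Otherwise, choose a pair whose normalizations are at distance at most $2-\kappa$, say with $\|v_i\|\ge\|v_j\|$. Then $\|v_i-v_j\|\le\|v_i\|-\|v_j\|+(2-\kappa)\|v_j\|$, which is (11). ∎

**Lemma 7.** Let $\lambda=1-\kappa/5$. If $x,y\in A$ and $0<d=\|x-y\|<2$, there are $a,b\in A$ such that $\|x-a\|$, $\|a-b\|$ and $\|b-y\|$ are all at most $\lambda d$.

*Proof.* Put $A_x=\{z\in A:\|z-x\|\le\|z-y\|\}$, and define $A_y$ symmetrically. The function $\operatorname{dist}(\cdot,A_x)-\operatorname{dist}(\cdot,A_y)$ is negative at $x$ and positive at $y$. It therefore vanishes at an interior point $u$ of $[x,y]$.

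Both distances at $u$ equal $r:=\delta(u)\le d/2<1$. For small $\varepsilon>0$, choose $a\in A_x$ and $b\in A_y$ with $\|a-u\|,\|b-u\|\in[r,r+\varepsilon]$.

Apply Lemma 6 to $x-u$, $y-u$, $a-u$. The first two vectors are nonzero and oppositely directed, so they do not satisfy (11). Their norms lie in $[r,d-r]$. Hence
$$\|a-x\|=\min(\|a-x\|,\|a-y\|)\le d-\kappa r+\varepsilon.$$
The triangle inequality also bounds this minimum by $d/2+r+\varepsilon$. Use the first bound if $r\ge d/4$ and the second otherwise. This gives $\|a-x\|\le(1-\kappa/4)d+\varepsilon$. The same bound holds for $\|b-y\|$.

If $r=0$, then $\|a-b\|\le2\varepsilon$. If $r>0$, take $c$ from Lemma 1 and apply Lemma 6 to $a-u$, $b-u$, $c-u$. Note that $\|c-u\|\ge1-r$. For a pair involving $c-u$, inequality (11) would give
$$1\le1+2\varepsilon-\kappa\min(r,1-r),$$
which is false for small $\varepsilon$. So the remaining pair satisfies (11), and
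$$\|a-b\|\le(2-\kappa)r+2\varepsilon\le(1-\kappa/2)d+2\varepsilon.$$
For small $\varepsilon$ all three distances are at most $\lambda d$. ∎

**Proof of Theorem 1(a).** Choose $k$ with $\omega(2\lambda^k)<1/50$. Iterating Lemma 7 joins $x$ to $y$ by at most $3^k$ steps, each of length at most $\lambda^kd$. By (10),
$$\ell_A(x,y)\le2\cdot3^kd.$$
If $\omega(d)\ge1/50$, then $\rho(\omega(d))\ge\rho(1/50)>0$. So in this case
$$\ell_A(x,y)\le d\big(1+C'\rho(\omega(d))\big),$$
with $C'$ depending only on $\rho$. If $\omega(d)<1/50$, the same estimate follows from part (b) and (2). Lemma 5 now gives the required curve with $C=C'+1$. ∎

## 6. Proof of Theorem 2

**The upper bound.** We move in small steps towards $y$. Fix $Q$ with $d/2<Q<K^{-3/2}$. On $[0,d]$ put
$$\sigma(r)=\sqrt{1-\frac{r^2}{4Q^2}},\qquad F(r)=2Q\arcsin\frac r{2Q}.$$
Then $F'=1/\sigma$. Fix $0<\varepsilon<\min(d,1)$ with $\omega(\varepsilon)<1/50$, and let $0<h<\varepsilon$.

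Suppose that $a\in A$ and $r=\|y-a\|\in[\varepsilon,d]$. Put $e=(y-a)/r$. By Lemma 2,
$$\delta(a+he)\le\frac{Khr}2<\frac{hr}{2Q\sqrt K}.$$
So there is $a'=a+hv\in A$ with $K\|v-e\|^2\le r^2/(4Q^2)$. The step length $l=h\|v\|$ satisfies $h(1-d/(2Q))\le l\le2h$.

By (4),
$$\|v\|^2\le1+2e^*(v-e)+\frac{r^2}{4Q^2}=2e^*(v)-\sigma(r)^2.$$
The arithmetic–geometric mean inequality gives $e^*(v)\ge\sigma(r)\|v\|$. Using (4) again, $r'=\|y-a'\|$ satisfies
$$r'^2\le r^2-2r\sigma(r)l+Kl^2.$$
Therefore
$$2h\ge r-r'\ge\frac{r^2-r'^2}{2r}\ge l\Big(\sigma(r)-\frac{Kh}\varepsilon\Big).\tag{12}$$

The function $\sigma$ is positive, decreasing and uniformly continuous on $[0,d]$. For all sufficiently small $h$, uniformly in $a$, (12) and (10) thus give
$$F(r)-F(r')\ge\frac{r-r'}{\sigma(r')}\ge(1-\varepsilon)l,\qquad\ell_A(a,a')\le(1+\varepsilon)l.$$

Start at $x$ and repeat this step. The step lengths are bounded below, so after finitely many steps we reach a point within $\varepsilon$ of $y$. Summing, and using (10) for the last gap, we get
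$$\ell_A(x,y)\le\frac{1+\varepsilon}{1-\varepsilon}F(d)+2\varepsilon.$$
Let $\varepsilon\to0$ and then $Q\to K^{-3/2}$.

**Sharpness.** Let $K=p-1$. In suitable coordinates the norm of $\ell_p^2$ is
$$\|(\xi,\zeta)\|=\Big(\frac{|\xi+\zeta|^p+|\xi-\zeta|^p}2\Big)^{1/p}.$$
It satisfies $\|(1,t)\|=\|(t,1)\|=1+Kt^2/2+O(t^4)$.

The unit circle $S$ is $1$-proximally smooth, because $\operatorname{dist}(u,S)=\big|\|u\|-1\big|$. Near $(0,1)$ it is the graph of an even analytic function $g$ with $g'(\xi)=-K\xi+O(\xi^3)$. The points $x,y=(\mp d/2,g(d/2))$ are at distance $d$. For small $d$,
$$\ell_S(x,y)=\int_{-d/2}^{d/2}\|(1,g'(\xi))\|\,d\xi=d+\frac{K^3d^3}{24}+O(d^5).$$
Since $2Q\arcsin(d/2Q)=d+d^3/(24Q^2)+O(d^5)$, no radius $Q>K^{-3/2}$ works.

Any $L_p$ space of dimension at least two has a norm-one projection $\Pi$ onto an isometric copy of $\ell_p^2$. Put $A=\Pi^{-1}(S)$. Then $\operatorname{dist}(u,A)=\operatorname{dist}(\Pi u,S)$, so $A$ is $1$-proximally smooth. As $\Pi$ does not increase length, $\ell_A(x,y)=\ell_S(x,y)$. ∎

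## 7. Proof of Theorem 3

Parts (b) and (c) use the following criterion of Balashov and G. E. Ivanov [BI, Theorem 2.4]. For a closed set $A$ in a uniformly convex and uniformly smooth space, $R$-proximal smoothness is equivalent to each of these conditions:

1. The metric projection is single-valued and continuous on $\{0<\delta<R\}$.
2. If $0<\delta(u)<R$ and $a\in A$ is nearest to $u$, then the open ball of radius $R$ about $a+R(u-a)/\|u-a\|$ misses $A$.

### (a) The rate is optimal for every modulus

By (2), $\omega(s)\le C_0\,\omega(t)(1+s/t)$ for all $s,t>0$. Define
$$m(s)=\beta\Big(s+\inf_{t>0}C_0\,\omega(t)(1+s/t)\Big),\qquad M(t)=\int_0^{|t|}m,$$
with $\beta>0$ chosen so that $M(1)=1$. The function $m$ is continuous, concave and strictly increasing, with $m(0)=0$. On $(0,1]$ we have $m\asymp\omega$ and $M\asymp\rho$.

Let $Y$ be the plane with unit ball $\{\Phi\le1\}$, where $\Phi(\xi,\zeta)=M(\xi)+M(\zeta)$. This norm is strictly convex and $C^1$ away from $0$. Hence its unit circle $S$ is $1$-proximally smooth.

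Since $m$ is subadditive, $|M'(s)-M'(t)|\le2m(|s-t|)$. The gradient of the norm at $e\in S$ is $\nabla\Phi(e)/\langle\nabla\Phi(e),e\rangle$, and the denominator is at least $1$. This gradient therefore has modulus of continuity $O(m)$ on $S$ and, by homogeneity, near $S$. It follows that $\rho_Y(t)\lesssim t\,m(t)\asymp\rho(t)$ for small $t$.

Write $\|(1,t)\|=1+\nu$. For small $t\neq0$,
$$M(t)\asymp M\Big(\frac t{1+\nu}\Big)=1-M\Big(\frac1{1+\nu}\Big)\asymp\nu.$$
Thus $\|(1,t)\|-1\asymp\rho(|t|)$. This gives $\rho_Y\asymp\rho$ near $0$. Away from $0$, both moduli are comparable to $t$.

Near $(0,1)$, the circle is the graph of an even function $g$ with
$$|g'(\xi)|=\frac{m(|\xi|)}{m(g(\xi))}\asymp\omega(|\xi|).$$
The points $x,y=(\mp d/2,g(d/2))$ are at distance $d$. Using (2), for small $d$ we obtain
$$\ell_S(x,y)-d=\int_{-d/2}^{d/2}\big(\|(1,g'(\xi))\|-1\big)\,d\xi\gtrsim\int_{d/4}^{d/2}\rho(\omega(\xi))\,d\xi\gtrsim d\,\rho(\omega(d)).$$
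This proves (a). ∎

### (b) Fréchet smoothness is not enough

Fix $k\ge1$ and put $n=4^k$. Choose smooth bijections $\varphi_1,\dots,\varphi_n:[0,1]\to[0,2^{-k}]$ with $\varphi_i'>0$, such that $\varphi_i$ increases by at least $2^{-k-1}$ on $[(i-1)/n,i/n]$. Choose a finite $p\ge n$ so large that
$$(p-1)(\varphi_i')^2>2|\varphi_i''|\qquad\text{on }[0,1]\text{ for all }i.$$

Let $X_k=\ell_p^n$, and let $A_k$ be the arc traced by $\varphi=(\varphi_1,\dots,\varphi_n)$. It joins $0$ to $b_k=\varphi(1)$. It lies in the ball of radius $2^{1-k}$ about $0$, and its length is at least $n2^{-k-1}=2^{k-1}$.

If $\operatorname{dist}(u,A_k)<1$, then $|\varphi_i(t)-u_i|<2$ for all $i$ and $t$. Also,
$$\frac{d^2}{dt^2}|\varphi_i-u_i|^p=p|\varphi_i-u_i|^{p-2}\big((p-1)(\varphi_i')^2+(\varphi_i-u_i)\varphi_i''\big).$$
So $t\mapsto\|\varphi(t)-u\|^p$ is strictly convex. The nearest point of $A_k$ is therefore unique, and by compactness it depends continuously on $u$. Hence $A_k$ is $1$-proximally smooth. The function $g_k=\operatorname{dist}(\cdot,A_k)^2$ is then $C^1$ on $\{g_k<1\}$, with $\|g_k'(u)\|\le2\|u\|$.

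Let $X=(\bigoplus_kX_k)_{\ell_2}$, which is reflexive and strictly convex. Let $A=\prod_kA_k$, a compact subset of $X$. For $u=(u^{(k)})\in X$,
$$\operatorname{dist}(u,A)^2=\sum_kg_k(u^{(k)}).$$
On $\{\operatorname{dist}(\cdot,A)<1\}$, the tails of the differentiated series have norm at most $2(\sum_{k>j}\|u^{(k)}\|^2)^{1/2}$. This tends to zero uniformly on compact sets, so the sum is $C^1$. Thus $A$ is $1$-proximally smooth. The same argument applied to $\sum_k\|u^{(k)}\|^2$ shows that the norm is Fréchet differentiable away from $0$.

Let $y_j\in A$ have coordinates $0$ for $k<j$ and $b_k$ for $k\ge j$. Then $y_j\to0$. For every $k\ge j$, a curve in $A$ from $0$ to $y_j$ projects onto the whole arc $A_k$. Its length is therefore at least $2^{k-1}$ for all such $k$, and so is infinite. ∎

### (c) Shortest curves need not exist

Let $X=\mathbb R^2\oplus_2(\mathbb R\oplus_4\ell_2)$. Writing $|\cdot|$ for Hilbert norms,
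$$\|(\xi,t,w)\|^2=|\xi|^2+(t^4+|w|^4)^{1/2}.$$
The second summand embeds isometrically in an $L_4$ space. Hence $X$ is uniformly convex and satisfies (1) with $K=3$.

Let $(e_k)$ be the standard basis of $\ell_2$, and let $Te_k=\mu_ke_k$, where $\frac12\le\mu_1<\mu_2<\dots<1$. Put
$$A=\{(\xi,t,w):|\xi|^2+|Tw|^2\ge1\}.$$

*The set is proximally smooth.* The distance from $(\xi,t,w)$ to $A$ equals the distance in the Hilbert space $\mathbb R^2\oplus_2\ell_2$ from $(\xi,w)$ to
$$A_0=\{z:\langle Bz,z\rangle\ge1\},\qquad B=I\oplus T^2,\qquad\tfrac14I\le B\le I.$$
Let $a\in A_0$ be nearest to $u\notin A_0$. Then $\langle Ba,a\rangle=1$, $|Ba|\ge1/2$, and $u-a$ is a positive multiple of $-Ba$. For $b\in A_0$,
$$0\le\langle Bb,b\rangle-1\le2\langle Ba,b-a\rangle+|b-a|^2.$$
So the open ball of radius $|Ba|$ about $a-Ba$ misses $A_0$. By the criterion, $A_0$ is $\frac12$-proximally smooth, and hence so is $A$.

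*No minimizer exists.* For small $\alpha>0$, take
$$x=((1,0),0,0),\qquad y=((\cos\alpha,\sin\alpha),\alpha,0).$$
Consider first a curve in $A$ from $x$ to $y$ with $w\equiv0$. Its $\xi$-component avoids the open unit disc, so it has length at least $\alpha$. Its $t$-component also has length at least $\alpha$. The curve therefore has length at least $\sqrt2\,\alpha$.

Now put $\psi(s)=\sin(\pi s/\alpha)$ and consider
$$s\mapsto\Big(\sqrt{1-\varepsilon^2\mu_1^2\psi(s)^2}\,(\cos s,\sin s),\ s,\ \varepsilon\psi(s)e_1\Big),\qquad0\le s\le\alpha.$$
This curve joins $x$ to $y$ in $A$. Its squared speed is $2-\varepsilon^2\mu_1^2\psi(s)^2+O(\varepsilon^4)$, so its length is less than $\sqrt2\,\alpha$ for small $\varepsilon>0$. Thus any shortest curve must have $w\not\equiv0$.

Suppose that a shortest curve exists, and parametrize it by arc length. Apply the isometric shift $U:e_k\mapsto e_{k+1}$ to its $w$-component. Since $|TUw|>|Tw|$ for $w\ne0$, the result is again a shortest curve in $A$ from $x$ to $y$. It lies in the interior of $A$ wherever $w\ne0$.

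By strict convexity of $X$, the shifted curve is locally affine on $\{s:w(s)\ne0\}$. It is therefore affine on each component of that set. But $w$ vanishes at both ends of each component, so it vanishes throughout the component. This is a contradiction. ∎
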